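# Renormalization group solution for heavy quark pair fragmentation in quarkonium production at high $p_T$

Claude

*Autonomous unpublished manuscript*

## Abstract

**The one-loop evolution equations of the twist-4 heavy quark pair fragmentation functions (FFs) are solved with their full dependence on three momentum fractions, in all spin and color channels. The solution is a series in $1/N_c^2$ built from closed-form propagators. We prove that it converges at every scale for $N_c>2$, and hence in QCD. For $S$- and $P$-wave color-octet inputs, the leading term of each Mellin moment is a single integral. For a representative hard part, evolution from 3 to 21 GeV multiplies the $S$-wave octet power correction to $J/\psi$ production by about 0.4.**

## 1 Introduction

Quarkonium production at high transverse momentum probes how a heavy quark pair becomes a bound state. Fixed-order NRQCD calculations [1] leave large logarithms of $p_T^2/m^2$ unsummed. QCD factorization [2,3] sums them through the evolution of single-parton FFs at leading power (LP) and of pair FFs at next-to-leading power (NLP). A pair FF depends on the hadron's momentum fraction $z$, and on the quark's fractions $u$ and $v$ in the amplitude and its conjugate.

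Lee, Qiu, Sterman and Watanabe [4] solved the coupled evolution numerically and described the $J/\psi$ spectrum at the LHC. They reduced the pair equation to one variable by fixing $u=v=1/2$, and later supported this step with the evolution slope of a test function [5]. Lee and Sterman [6] iterated the unreduced equation to two loops and noted that no all-order method was known. Threshold resummation has since improved the input FFs [7,8]. However, the recent analysis of Chen, Guo and Ma [8] leaves the pair FFs unevolved because no solution is available.

This paper solves the unreduced equation. We use the two-body form of quasipartonic kernels [9], the large-$N_c$ strategy developed for twist-3 distributions [10], and the Legendre eigenfunctions known from generalized parton distributions [11]. The new results are the propagator for pair FFs, the convergence of its $1/N_c^2$ expansion, and the explicit evolution of NRQCD inputs.

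## 2 Pair fragmentation in QCD factorization

### 2.1 LP and NLP contributions

Through NLP, the cross section is [2]

$$
E\frac{d\sigma}{d^3p}=\sum_f\int\frac{dz}{z^2}D_f(z)\,d\hat\sigma_f(p/z)+\sum_\kappa\int\frac{dz}{z^2}\,du\,dv\,\mathcal D_\kappa(z,u,v)\,d\hat\sigma_\kappa(p/z,u,v). \tag{1}
$$

Here $\kappa$ labels vector, axial or tensor pairs in a color singlet or octet. The octet FF is averaged over colors. With $\bar u=1-u$, define

$$
(p_1,p_2,p_3,p_4)=(u,\bar u,v,\bar v)/z,\qquad P=p_1+p_2=p_3+p_4=1/z .
$$

A hard part proportional to $z^{N+1}h(u,v)$ selects the moment

$$
\mathcal M[h]=\int dz\,du\,dv\,z^{N-1}h\,\mathcal D=\int dp_1dp_2dp_3\;g_0\,\mathcal D,\qquad g_0=P^{-N-3}h. \tag{2}
$$

The FFs are distributions, and we solve for them through these moments.

### 2.2 Evolution kernel

The one-loop kernel [2,3] is a sum of two-body kernels [9]. Gluon exchange on one side of the cut gives

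$$
V_{12}f=\int_0^{p_2}\frac{dk}{k}\left[\frac{p_1}{p_1+k}\Big(1+\epsilon\frac kP\Big)f(p_1+k,p_2-k)-f\right]+(1\leftrightarrow2)+\frac32f. \tag{3}
$$

Emission across the cut, between lines of momenta $p=p_i$ and $q=p_j$, gives

$$
R_{ij}f=\int_0^{\min(p,q)}\frac{dk}{k}\big[w\,f(p-k,q-k)-2f\big]+\Big(\frac32-\Big|\ln\frac pq\Big|\Big)f, \tag{4}
$$

$$
w=\frac p{p-k}+\frac q{q-k}+\frac{\epsilon k^2}{(p-k)(q-k)} .
$$

The local terms come from the four self-energies, each proportional to $3/4-\int^{p_i}dk/k$. All real and virtual terms share one soft cutoff on $k$, which fixes the plus prescriptions. Set

$$
S=V_{12}+V_{34},\qquad X=R_{13}+R_{24},\qquad Y=R_{14}+R_{23}.
$$

Helicity conservation decouples three spin combinations, with the following values of $\epsilon$:

| | $\epsilon_S$ | $\epsilon_X$ | $\epsilon_Y$ |
|---|---|---|---|
| $\mathcal D_+=\mathcal D_{\rm vector}+\mathcal D_{\rm axial}$ | 1 | 1 | 0 |
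| $\mathcal D_-=\mathcal D_{\rm vector}-\mathcal D_{\rm axial}$ | 1 | 0 | 1 |
| $\mathcal D_t=\mathcal D_{\rm tensor}$ | 0 | 1 | 1 |

Let $\lambda=1/N_c^2$ and $\tau=(N_c/\beta_0)\ln[\alpha_s(\mu_0)/\alpha_s(\mu)]$, where $\beta_0=(11N_c-2n_f)/3$. Each doublet $\mathcal D=(\mathcal D^{[1]},\mathcal D^{[8]})$ obeys

$$
\partial_\tau\mathcal D=K\mathcal D,\qquad K=c_SS+c_XX+c_YY, \tag{5}
$$

$$
c_S=\begin{pmatrix}1-\lambda&0\\0&-\lambda\end{pmatrix},\quad
c_X=\begin{pmatrix}0&1-\lambda\\ \lambda&1-2\lambda\end{pmatrix},\quad
c_Y=\begin{pmatrix}0&\lambda-1\\-\lambda&2\lambda\end{pmatrix}.
$$

Color conservation appears as $c_S+c_X+c_Y=1-\lambda$. The reduced equation of Ref. [4] results from applying $K$ to a pair at $u=v=1/2$ and integrating over the final $u$ and $v$.

### 2.3 Renormalization group solution

The kernel is exactly linear in $\lambda$:

$$
K=K_0+\lambda K_1,\qquad K_0=\begin{pmatrix}S&X-Y\\0&X\end{pmatrix},\qquad K_1=\begin{pmatrix}-S&Y-X\\X-Y&2Y-2X-S\end{pmatrix}.
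$$

Since $K_0$ is triangular, iteration gives

$$
\mathcal D(\tau)=\sum_{j\ge0}\lambda^j\int_{0<\tau_1<\dots<\tau_j<\tau}d^j\tau\;U(\tau-\tau_j)K_1\cdots K_1U(\tau_1)\,\mathcal D(0), \tag{6}
$$

$$
U(\tau)=\begin{pmatrix}e^{\tau S}&\int_0^\tau d\tau'\,e^{(\tau-\tau')S}(X-Y)e^{\tau'X}\\0&e^{\tau X}\end{pmatrix}.
$$

We now find both exponentials in closed form. Section 2.4 proves that the series converges.

The two terms of $S$ commute. So do the two terms of $X$: both conserve $\Delta=p_1-p_3=p_4-p_2$, and they act separately on $\sigma_1=(p_1+p_3)/2$ and $\sigma_2=(p_2+p_4)/2$. Only two-body propagators are therefore needed. Define

$$
\gamma_\epsilon(M)=\frac32-2S_1(M)+\frac{\epsilon}{M(M+1)},\qquad e_M=e^{\tau\gamma_\epsilon(M)},
$$

where $S_1(M)=\psi(M+1)-\psi(1)$. The exchange propagator is the standard one [12],

$$
e^{\tau V}f(u)=u\bar u\sum_{l\ge0}\frac{4(2l+3)\,e_{l+1}}{(l+1)(l+2)}\,C_l^{3/2}(2u-1)\int_0^1du'\,C_l^{3/2}(2u'-1)f(u'). \tag{7}
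$$

With $s=(p+q)/|\Delta|$ and Legendre functions $P_M$ and $Q_M$, the emission propagator is

$$
e^{\tau R}f(s)=(1-s^2)\int_{c-i\infty}^{c+i\infty}\frac{dM}{2\pi i}\,\frac{2M+1}{M(M+1)}\,e_M\,P_M'(s)\int_1^\infty ds'\,Q_M'(s')f(s'). \tag{8}
$$

Here $f$ vanishes like a power at $s=1$, and $c>0$ is large enough for the $s'$ integral to converge.

To derive (8), we transpose (4). For any $r>0$,

$$
R^Tg=\int_0^\infty\frac{dk}k\left[\Big(2+\frac kp+\frac kq+\frac{\epsilon k^2}{pq}\Big)g(p+k,q+k)-2\theta(r-k)\,g\right]+\Big(\frac32+\ln\frac{r^2}{pq}\Big)g. \tag{9}
$$

For $\mathrm{Re}\,M>0$, consider

$$
\chi_M=\int_0^1\frac{d\alpha\,(\alpha\bar\alpha)^M}{(\alpha p+\bar\alpha q)^M},\qquad
\phi_M=\frac{\chi_M}{pq}=\int_0^1\frac{d\alpha\,(\alpha\bar\alpha)^M}{(\alpha p+\bar\alpha q)^{M+2}}. \tag{10}
$$

The last equality follows from the substitution $\alpha\to\alpha q/(\alpha q+\bar\alpha p)$. Equation (9) gives

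$$
pq\,R^T\phi_M=I_p+I_q+\frac32\chi_M+\epsilon\int_0^\infty dk\,k\,\phi_M(p+k,q+k),
$$

$$
I_q=\int_0^\infty\frac{dk}k\left[\frac q{q+k}\chi_M(p+k,q+k)-\theta(q-k)\chi_M\right].
$$

By (10), the integral multiplying $\epsilon$ equals $\chi_M/[M(M+1)]$. To evaluate $I_q$, write

$$
\Gamma(M)\chi_M=\int_0^\infty dy\,dy'\,W\,e^{-yp-y'q},\qquad W(y,y')=\frac{(yy')^M}{T^{M+2}},\qquad T=y+y'.
$$

Substitute $k=qt/T$ and absorb $e^{-tq}$ into a shift of $y'$. The Laplace weight of $\Gamma(M)I_q$ is then

$$
\lim_{t_0\to0}\left[\int_{t_0}^{y'}\frac{dt}t\,\frac{T-t}T\,W(y,y'-t)-W\ln\frac T{t_0}\right].
$$

With $x=T(y'-t)/[y'(T-t)]$, the integral becomes $W\int dx\,x^M/(1-x)$, taken from $0$ to $1-t_0y/(y'T)+O(t_0^2)$. The limit is thus $W[\ln(y'/y)-S_1(M)]$. The logarithm cancels against the one from $I_p$, so

$$
R^T\phi_M=\gamma_\epsilon(M)\,\phi_M. \tag{11}
$$

The representation $Q_M(s)=2^{-M-1}\int_{-1}^1dt\,(1-t^2)^M(s-t)^{-M-1}$ shows that $\phi_M=-4|\Delta|^{-M-2}Q_M'(s)/(M+1)$. Hence evolution multiplies

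$$
F(M)=-\int_1^\infty Q_M'f\,ds=\int_1^\infty Q_Mf'\,ds
$$

by $e_M$. The Froissart–Gribov inversion formula [13] states that $f'(s)=\int\frac{dM}{2\pi i}(2M+1)P_M(s)F(M)$. Integrating it from $s=1$, with $[(s^2-1)P_M']'=M(M+1)P_M$, gives (8).

### 2.4 Convergence at $N_c=3$

The operator $K_1$ is unbounded, so convergence of (6) needs proof. We use Ovsyannikov's method of shrinking complex domains [14].

For $\pi/8\le\theta\le\pi/4$, let $\Omega_\theta$ be the set of complex momenta with $p_1+p_2=p_3+p_4$ and $|\arg p_i|<\theta$. For $\mathrm{Re}\,N>1$, choose $1<b<2$ with $4b\le\mathrm{Re}\,N+3$. For analytic $g$, define

$$
\|g\|_\theta=\sup_{\Omega_\theta}\frac{|g|}{\Phi},\qquad \Phi=(\mathrm{Re}\,P)^{4b-\mathrm{Re}N-3}\prod_{i=1}^4(\mathrm{Re}\,p_i)^{-b}.
$$

We admit hard parts with $\|g_0\|_{\pi/4}<\infty$. These include every polynomial in $u,v$ divided by $u\bar uv\bar v$. We admit inputs that are integrable against $\Phi$, and distributions with compact support in $p_i>0$.

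**For such hard parts and inputs, the moments of the series (6) converge to the solution of (5) for every $\tau\ge0$ and $|\lambda|<1/4$.**

The moment at $\tau$ is the pairing of $\mathcal D(0)$ with the solution of $\partial_\tau g=K^Tg$, $g(0)=g_0$. To construct $g$, we separate the endpoint logarithms:

$$
K^T=\Lambda^T+B,\qquad \Lambda=\sum_{i<j}c_{ij}\,\ell_{ij},\qquad \ell_{ij}=\ln\frac{p_ip_j}{(p_i+p_j)^2}.
$$

Here $c_{ij}$ is the color matrix of the pair $ij$ in (5). The constants $C$ below are uniform for $|\lambda|\le\lambda_0<1/4$.

*The endpoint logarithms do not cause growth.* Let $L_i=\ln|P/p_i|\ge0$. Throughout $\Omega_{\pi/4}$ we have $\ell_{ij}=-|L_i-L_j|+O(1)$. The harder parton on each side of the cut has $L\le\ln2$. If $i\in\{1,2\}$ and $j\in\{3,4\}$ are the softer ones, color conservation gives

$$
\Lambda=-(1-\lambda)|L_i-L_j|-2\min(L_i,L_j)\,(1-\lambda-c_{ij})+O(1).
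$$

The matrix $1-\lambda-c_X$ is a projector. The matrix $1-\lambda-c_Y$ has eigenvalues $1-2\lambda\pm\sqrt\lambda$, whose real parts are positive for $|\lambda|<1/4$. The two displayed terms therefore generate a uniformly bounded exponential. Including the bounded remainder,

$$
|e^{\tau\Lambda}|\le Ce^{C\tau}. \tag{12}
$$

*The remainder costs one logarithm.* We claim that

$$
\|Bg\|_{\theta-\delta}\le C\ln(1/\delta)\,\|g\|_\theta. \tag{13}
$$

Fix a point of $\Omega_{\theta-\delta}$ and a pair $ij$, and put $r=\min(\mathrm{Re}\,p_i,\mathrm{Re}\,p_j)$. We state all bounds in units of $\Phi\|g\|_\theta$. A complex shift with $|k|\le\frac12r\sin\delta$ stays in $\Omega_\theta$ and changes $\Phi$ by a bounded factor. By Cauchy's estimate, it changes $g$ by at most $C|k|/(r\delta)$.

For $R^T$, use this $r$ in (9). The explicit logarithm is $\ell_{ij}+O(1)$. The range $k<\frac12r\sin\delta$ contributes at most $C$, and the rest of $k<r$ at most $C\ln(1/\delta)$. For $k>r$, the factor multiplying $g$ is at most $2(1+k/\mathrm{Re}\,p)(1+k/\mathrm{Re}\,q)$. That range therefore contributes at most

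$$
2\int_r^\infty\frac{dk}k\,(1+k/r)^{1-b}\le\frac2{b-1}.
$$

For the exchange kernel,

$$
V_{12}^Tg=\int_0^1\frac{d\alpha}\alpha\left[\bar\alpha\Big(1+\epsilon\frac{\alpha p_1}P\Big)g(\bar\alpha p_1,p_2+\alpha p_1)-g\right]+(1\leftrightarrow2)+\frac32g. \tag{14}
$$

The integration paths stay in the sector because it is a convex cone. Split the two integrals at $\alpha_i=r/(2\,\mathrm{Re}\,p_i)$. The ranges $\alpha<\alpha_i$ contribute at most $C\ln(1/\delta)$, as before. Above $\alpha_i$, the subtractions sum to $\ln(\alpha_1\alpha_2)=\ell_{12}+O(1)$. What remains is bounded by

$$
2\int_{\alpha_1}^1\frac{d\alpha}\alpha\,\bar\alpha^{1-b}\Big(1+\alpha\frac{\mathrm{Re}\,p_1}{\mathrm{Re}\,p_2}\Big)^{-b}+(1\leftrightarrow2)\le C,
$$

since $0<b<2$. This proves (13).

*Summation.* Expand $g(\tau)$ in time-ordered powers of $B$ around $e^{\tau\Lambda^T}$. In the $n$th term, shrink the sector by $\delta=(\pi/4-\theta)/n$ at each insertion. By (12) and (13), for $\theta<\pi/4$ that term has norm at most

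$$
Ce^{C\tau}\,\frac{[C\tau\ln(n+2)]^n}{n!}\,\|g_0\|_{\pi/4}. \tag{15}
$$

The sum converges for all $\tau$, uniformly in $|\lambda|\le\lambda_0$, and solves the equation. The same bound, applied to the difference of two solutions with locally bounded norms, proves uniqueness.

Each term is analytic in $\lambda$, so $g$ is analytic for $|\lambda|<1/4$. Its Taylor coefficients obey $\partial_\tau g^{(j)}=K_0^Tg^{(j)}+K_1^Tg^{(j-1)}$. By uniqueness they are the transposes of the terms of (6), which completes the proof.

At $N_c=3$, Cauchy's inequality bounds the $j$th term by a constant times $(9\lambda_0)^{-j}$. The convergence is geometric, with any ratio above $4/9$.

## 3 Analytic results for $J/\psi$ production

### 3.1 $S$-wave contribution

At lowest order, NRQCD gives $S$-wave inputs proportional to $\delta(1-z)\delta(u-\frac12)\delta(v-\frac12)$ [15]. The kernel is scale invariant, so replacing $\delta(1-z)$ by any $d(z)$ multiplies each moment by $\int dz\,z^{N-1}d(z)$. This covers the model input of Ref. [4].

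We first evaluate the $j=0$ octet term of (6), with $\epsilon=\epsilon_X$. The input has $\Delta=0$. There, (4) becomes

$$
Rf(p)=\int_0^1\frac{dx}{x^2}\,\mathcal P_\epsilon(x)f(xp),\qquad \mathcal P_\epsilon=\frac{2x}{(1-x)_+}+\epsilon(1-x)+\frac32\delta(1-x).
$$

Let $E(x)$ be the DGLAP Green function, defined by $\int_0^1dx\,x^{M-1}E(x)=e_M$. Then $\delta(p-\frac12)$ evolves into $4pE(1/2p)$, and

$$
\mathcal D^{[8]}(z,u,v;\tau)=\delta(u-v)\,\frac{16u\bar u}{z}\,E\Big(\frac z{2u}\Big)E\Big(\frac z{2\bar u}\Big). \tag{16}
$$

At this order the quark and antiquark radiate independently, and the FF fills the interval $z/2\le u\le1-z/2$. Since $E\propto(1-x)^{2\tau-1}$ near $x=1$, for $\tau<1/2$ it peaks at the two ends of that interval.

For the moments we take real $N>1$ and the hard parts

$$
h_a=(16u\bar uv\bar v)^{-a},\qquad \tilde h_a=(u-\bar u)(v-\bar v)\,h_a,\qquad a=0,1 .
$$

Put $n=N+3-4a$ and $M=\frac{N-1}2+i\nu$. The Mellin–Barnes formula reads

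$$
\Big(\frac{2\sqrt{\sigma_1\sigma_2}}{P}\Big)^n=\Big\langle\Big(\frac{\sigma_2}{\sigma_1}\Big)^{i\nu}\Big\rangle_n,\qquad
\langle\,\cdot\,\rangle_n=\int_{-\infty}^\infty d\nu\,\frac{2^n|\Gamma(\frac n2+i\nu)|^2}{2\pi\Gamma(n)}\,(\,\cdot\,). \tag{17}
$$

This is a probability average, with $\langle\nu^2\rangle_n=n/4$ and $\langle\nu^4\rangle_n=n(3n+2)/16$. For $h_a$ it gives

$$
g_0=\Big\langle(2\sigma_1)^{-M-2}(2\sigma_2)^{-M^*-2}\Big\rangle_n\left[1+\frac{a\Delta^2}4\big(\sigma_1^{-2}+\sigma_2^{-2}\big)+O(\Delta^4)\right]. \tag{18}
$$

The extra factor in $\tilde h_a$ is $1-(4\sigma_1\sigma_2+\Delta^2)/P^2$. At $\Delta=0$ the powers in (18) are the eigenfunctions (10). Evolving them and setting $\sigma_1=\sigma_2=1/2$ gives

$$
\mathcal M_S[h_a]=\langle|e_M|^2\rangle_n,\qquad \mathcal M_S[\tilde h_a]=\langle|e_M|^2\rangle_n-\langle|e_M|^2\rangle_{n+2}. \tag{19}
$$

The second moment is lost when the hard part is evaluated at $u=v=1/2$.

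### 3.2 $P$-wave contribution

$P$-wave states also bring inputs proportional to $\delta(1-z)\delta'(u-\frac12)\delta'(v-\frac12)$ [15]. These integrate to zero over $u$ and $v$, so the reduced equation cannot evolve them. They act on the evolved test function as

$$
\partial_u\partial_v=\tfrac14(\partial_{\sigma_1}-\partial_{\sigma_2})^2-\partial_\Delta^2 .
$$

Expanding (10) gives

$$
\phi_M\propto\sigma^{-M-2}\Big[1+\xi_M\frac{\Delta^2}{4\sigma^2}+O(\Delta^4)\Big],\qquad \xi_M=\frac{(M+2)(M+3)}{2(2M+3)}.
$$

By (11), evolution therefore multiplies $\sigma^{-M-2}$ by $e_M+\xi_M(e_M-e_{M+2})\Delta^2/(4\sigma^2)$, up to $O(\Delta^4)$. Applying this to (18) and differentiating, we obtain

$$
\mathcal M_P[h_a]=\langle G\rangle_n,\qquad \mathcal M_P[\tilde h_a]=\langle G\rangle_n-\langle G\rangle_{n+2}+2\langle|e_{M+1}|^2\rangle_{n+2}, \tag{20}
$$

$$
G=(N+3-4\nu^2)|e_M|^2-4\,\mathrm{Re}\Big\{e_M^*\big[\xi_M(e_M-e_{M+2})+a\,e_{M+2}\big]\Big\}.
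$$

At $\tau=0$ these moments equal $0$ and $4$, as they must. The initial slope of $\mathcal M_P[1]$ is $32\epsilon/[(N+1)(N+2)]$, which agrees with direct differentiation of (9).

### 3.3 Size of the evolution effects

Define $\bar\gamma_\epsilon=\langle\mathrm{Re}\,\gamma_\epsilon(M)\rangle_n$. It equals $R^Tg_0$ at $p_i=1/2$. Setting $k=(1-z)/z$ in (9) gives

$$
\bar\gamma_\epsilon=\frac32+2\ln2+\int_0^1\frac{dz}{1-z}\left\{\frac{z^N\,[2z(2-z)+4\epsilon(1-z)^2]}{[z(2-z)]^{2a}}-2\right\}. \tag{21}
$$

Likewise, (14) gives $V^Tg_0=\omega$ at this point. Here $\omega=(\epsilon_S-1)/2$ for $a=0$, and $\omega=\frac32-(2-\epsilon_S)\ln2$ for $a=1$. Since $h_a$ is even under $v\leftrightarrow\bar v$, we also have $Y^Tg_0=2\bar\gamma_{\epsilon_Y}$. Including the first insertion of $K_1$,

$$
\ln\mathcal M_S[h_a]=2\tau\bar\gamma_{\epsilon_X}+\eta+\lambda\tau\big[4(\bar\gamma_{\epsilon_Y}-\bar\gamma_{\epsilon_X})-2\omega\big]+O(\lambda\tau^2), \tag{22}
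$$

where $\eta=\ln\langle|e_M|^2\rangle_n-2\tau\bar\gamma_{\epsilon_X}$.

We can bound $\eta$ at all orders in $\tau$. With $M_0=(N-1)/2$, let

$$
Z=\gamma_\epsilon(M_0)-\mathrm{Re}\,\gamma_\epsilon(M)=\int_0^1dx\,x^{M_0-1}\mathcal P_\epsilon(x)\,[1-\cos(\nu\ln x)].
$$

Then $0\le Z\le\nu^2\gamma_\epsilon''(M_0)/2$. Jensen's inequality, together with $e^{-x}\le1-x+x^2/2$ for $x\ge0$, yields

$$
0\le\eta\le2\tau^2\langle Z^2\rangle_n\le\frac{n(3n+2)}{32}\,\tau^2\,\gamma_\epsilon''(M_0)^2. \tag{23}
$$

The reduced equation gives (22) with $a=0$ and $\eta=0$, whatever the actual hard part. For $a=1$ its error therefore starts at order $\tau$.

As an example, take $a=1$ and $N=7$, corresponding to a hard part that falls as $p_T^{-8}$. Take $\tau=0.2$. With the one-loop coupling of Ref. [8] ($n_f=5$, $\Lambda_{\rm QCD}=165$ MeV), this is evolution from 3 to 21 GeV.

Equation (21) gives $(\bar\gamma_0,\bar\gamma_1)=(-2.270,-2.207)$ for $a=1$, and $(-2.327,-2.272)$ for $a=0$. Equation (23) gives $\eta\le0.0062$. Omitting $\eta$, the evolution factors are:

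| | $\mathcal D_+$ | $\mathcal D_-$ | $\mathcal D_t$ |
|---|---|---|---|
| Leading term of (6) | 0.414 | 0.403 | 0.414 |
| Eq. (22) at $N_c=3$ | 0.397 | 0.391 | 0.412 |
| Reduced equation, same order | 0.401 | 0.396 | 0.412 |

The omitted terms have nominal size $\lambda\tau^2\approx0.004$. We have not bounded their coefficient numerically.

For this hard part, unevolved FFs overestimate the $S$-wave octet NLP term by a factor of about 2.5. The reduced equation agrees with (22) to about one percent, partly because its errors at orders $\tau$ and $\lambda\tau$ have opposite signs.

The $S$-wave factor does not carry over to $P$ waves. For $\epsilon=1$ and $y=z/(2-z)$, differentiating (9) gives the leading-color slope

$$
\partial_\tau\ln\mathcal M_P[\tilde h_1]\Big|_{\tau=0}=3+4\ln2+2\int_0^1dz\,\frac{z^N[1+\frac14(1+y^2)^2]-2}{1-z}.
$$

At $N=7$ this is $-5.37$, compared with $2\bar\gamma_1=-4.41$ for the $S$ wave. Evolution thus changes the relative weights of the NRQCD channels at NLP.

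### 3.4 Effect on the LP contribution

In moment space, the pair FFs add a source $\alpha_s^2J_f/\mu^2$ to the DGLAP equation for $D_f$ [2]. Here $J_f$ is a sum of moments (2), with $h$ equal to the Mellin transform of the mixing kernel. Equation (6) supplies $J_f$ without fixing $u$ and $v$. If $\mathcal U(\mu)$ is the DGLAP evolution matrix from $\mu_0$, variation of constants gives

$$
D(N,\mu)=\mathcal U(\mu)\big[D(N,\mu_0)+A(\mu_0)-A(\mu)\big],\qquad
A(\mu)=\int_{\mu^2}^\infty\frac{d\mu'^2}{\mu'^4}\,\alpha_s^2\,\mathcal U^{-1}J. \tag{24}
$$

For mixing kernels in the class of Sec. 2.4, the bound (15) gives $|J|\le e^{C(1+\tau^2)}$. Since $\tau\sim\ln\ln\mu$, the integral converges, and $A(\mu)=O(\mu^{-2+\delta})$ for every $\delta>0$.

Reference [4] found a 10–30% enhancement of the twist-2 FFs that persists at high scales. Equation (24) identifies the persistent part with the shift $A(\mu_0)$ of the input. A fit with unconstrained twist-2 inputs would absorb it completely.

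## 4 Conclusion

Equations (6)–(8) and (24) solve the coupled one-loop evolution of twist-2 and twist-4 quarkonium FFs without the approximation $u=v=1/2$. The expansion converges at $N_c=3$ for all scales. Its leading term gives the single integrals (19) and (20) for $S$- and $P$-wave octet inputs.

In the example studied, the solution supports the reduced equation for $S$-wave octets and shows that omitting pair evolution is a large effect near $p_T=20$ GeV. It also evolves the $P$-wave terms that the reduced equation loses. We have not refitted data. The effect on extracted NRQCD matrix elements requires a fit with the full hard parts and parton distributions.
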